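\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1.5in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lat}{\mathbb{L}}
\newcommand{\qz}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sect}{\mathcal{O}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Level}{Level}
\DeclareMathOperator{\Tr}{Tr}

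\begin{document}
\title[Level structures and transfer ideals]{Level structures and transfer ideals in Morava $E$-theory without character theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huan and Stapleton showed that the Morava $E$-cohomology of a finite abelian $p$-group, modulo a transfer ideal and torsion, is the ring of functions on a scheme of level structures on a $p$-divisible group. We give a short proof that uses neither character theory nor any prior result about the scheme of level structures. Over a torsion-free ring, killing the transfers and being a level structure both amount to asking that certain Euler classes divide $p$.
\end{abstract}

\maketitle

\section{Introduction}

Quotients by transfer ideals appear in Morava $E$-theory because they make power operations additive. They often have a meaning in terms of the universal deformation $\G$. For symmetric groups, Strickland \cite{etheorysym} found that the quotient classifies finite subgroups of $\G$. For a finite abelian group, the work of Ando, Hopkins, and Strickland \cite[Section 7]{ahs} connects it with Drinfeld's level structures \cite{drinfeld}. In this case one has to discard torsion, which Barthel and Stapleton \cite{bstorsion} showed to be present for every noncyclic abelian $p$-group. Huan and Stapleton \cite{hs} extended the picture to the iterated free loop space $\Loops^h BA$, where $\G$ is replaced by $\G \oplus (\Q_p/\Z_p)^h$. The purpose of this paper is to give an elementary proof of their theorem.

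The statement requires some notation. Fix a finite abelian $p$-group $A$ and a continuous homomorphism $f \colon \lat' = \Z_p^h \to A$, with Pontryagin dual $f^* \colon A^* \to \qz' \cong (\Q_p/\Z_p)^h$. Write $\cF_f$ for the family of subgroups generated by the proper subgroups of $A$ that contain $\im f$. The transfers from the members of $\cF_f$ generate an ideal $I_{\cF_f} \subseteq E^0(BA)$. On the geometric side, an $R$-point of $\Level_{f^*}(A^*, \G \oplus \qz')$ is a homomorphism $(l,f^*) \colon A^* \to \G(R) \oplus \qz'$ such that $l$ restricts to a level structure on $\ker(f^*)$. Finally, $R^{\free}$ denotes the image of a ring $R$ in $\Q \otimes R$.

\begin{thm}[{\cite[Theorems 1.1 and 7.1]{hs}}] \label{main}
The canonical isomorphism $E^0(BA) \cong \Sect_{\Hom(A^*,\G)}$ descends to an isomorphism of $E^0$-algebras
\[
(E^0(BA)/I_{\cF_f})^{\free} \cong \Sect_{\Level_{f^*}(A^*, \G \oplus \qz')}.
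\]
\end{thm}

The proof in \cite{hs} first treats all of $\Loops^h BA$ and then passes to components. It embeds both sides in a product of copies of the Hopkins--Kuhn--Ravenel ring $C_0$. This takes the character isomorphism and the character formula for transfers \cite[Theorems C and D]{hkr}, as well as Drinfeld's theorem that the ring of level structures is free over $E^0$. A second route, indicated in \cite[Remark 7.2]{hs}, splits $A$ as a product and appeals to the case $h=0$.

We assume none of these results. Let $V = \ker(f^*)[p]$, and let $e(\chi) \in E^0(BA)$ be the Euler class of a character $\chi$. For a map from $E^0(BA)$ to a torsion-free ring, we show that
\[
\text{it kills } I_{\cF_f}
\iff
\begin{array}{c} \text{the image of $e(\chi)$ divides $p$} \\ \text{for all nonzero } \chi \in V \end{array}
\iff
\text{it is a level structure on } V.
\]
The second equivalence also shows that the ring of level structures is built by adjoining roots of power series one at a time, and so is torsion-free. The theorem then follows from the Yoneda lemma. The only inputs are the calculation of $E^0(BA)$, Weierstrass preparation, and the formal properties of transfers. The statement about $\Loops^h BA$ comes out as a corollary.

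The individual steps have classical sources. That level structures kill transfers is \cite[Proposition 7.5]{ahs}, and a criterion for level structures over torsion-free rings of the kind in Lemma \ref{criterion} also goes back to \cite{ahs}. The arguments with Frobenius reciprocity and with distinct roots of the $p$-series are as in \cite[Section 6]{hkr}. For $h=0$, the gap between the transfer ideal and the ideal of level structures is studied in Hahn's appendix to \cite{bsbp}. Adjoining roots of quotients of the $p$-series is Drinfeld's construction \cite[Proposition 4.3]{drinfeld}; see also \cite[Section 7]{subgroups}. Drinfeld controls that construction by proving that each stage is a regular local ring. Here the divisibility criterion takes the place of regularity. Our contribution is the observation that this one criterion gives both the freeness and the comparison with transfers, for all $A$ and $f$ at once.

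\section{Recollections} \label{recol}

We fix conventions and list the standard facts that we will use.

Let $E$ be a Morava $E$-theory of height $n \geq 1$ at the prime $p$. The ring $E^0$ is torsion-free, Noetherian, and complete local. An \emph{algebra} is a complete local $E^0$-algebra $(R,\m_R)$, and all maps of algebras, including structure maps, are local. The empty functor on algebras is regarded as corepresented by the zero ring.

Choose a coordinate $E^0(BS^1) \cong E^0\powser{t}$, so that $\G(R)$ is the set $\m_R$ with the operation $+_{\G}$. The $p$-series $[p](t) = pt + \cdots$ reduces modulo $\m_{E^0}$ to a series of order $p^n$. Inspecting linear terms shows that
\begin{equation} \label{units}
x -_{\G} y = (x-y) \cdot \text{unit}
\qquad \text{and} \qquad
[c](x) = x \cdot \text{unit} \quad \text{for } p \nmid c.
\end{equation}
For $a \in \m_R$, the substitution $t \mapsto t+a$ is an automorphism of $R\powser{t}$. Hence $t-a$ is a non-zero-divisor, and it divides a series $F$ exactly when $F(a)=0$.

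We use Weierstrass preparation in the following form. If $R$ is a Noetherian algebra and $g \in R\powser{t}$ reduces modulo $\m_R$ to a nonzero series of order $d$, then $R\powser{t}/(g)$ is a free $R$-module of rank $d$. On algebras over $R$, it corepresents the set of roots of $g$ in the maximal ideal.

We write the character group $A^* = \Hom(A,S^1)$ additively. For $\chi \in A^*$, the Euler class $e(\chi) \in E^0(BA)$ is the pullback of $t$ along $B\chi$.

\begin{prop}[{\cite[Lemma 5.7 and Proposition 5.12]{hkr}}] \label{hkrprop}
The ring $E^0(BA)$ is a Noetherian algebra, and $\phi \mapsto \phi \circ e$ is a natural bijection from maps of algebras $E^0(BA) \to R$ to homomorphisms $A^* \to \G(R)$. For the subgroup $C_p \subset S^1$ of order $p$, we have $E^0(BC_p) = E^0\powser{t}/([p](t))$.
\end{prop}

Transfers along finite covers are transitive, commute with pullback of covers, and satisfy Frobenius reciprocity. The transfer along a $p$-fold cover of a point sends $1$ to $p$. We write $\Tr_{H,A} \colon E^0(BH) \to E^0(BA)$ for the transfer from a subgroup $H \subseteq A$.

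\section{Level structures} \label{level}

In this section we characterize level structures over torsion-free algebras and deduce that the universal example is torsion-free. Throughout, $M$ is a finite abelian $p$-group and $V$ is a subgroup of $M[p]$.

\begin{definition}
A homomorphism $l \colon M \to \G(R)$ is \emph{level on $V$} if
\[
\prod_{v \in V} (t - l(v)) \quad \text{divides} \quad [p](t) \quad \text{in } R\powser{t}.
\]
Let $\Level_V(M,\G)(R)$ be the set of such homomorphisms.
\end{definition}

A level structure on $M$, in Drinfeld's sense, is a homomorphism that is level on $M[p]$. (Remark \ref{subgroup} checks that this agrees with the formulation by subgroup schemes in \cite{hs}.) Thus
\begin{equation} \label{identify}
\Level_{f^*}(A^*, \G \oplus \qz') = \Level_V(A^*,\G) \qquad \text{for } V = \ker(f^*)[p].
\end{equation}

\begin{lemma} \label{roots}
Let $R$ be an algebra.
\begin{enumerate}
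\item If $a,b \in \m_R$ and $(t-a)(t-b)$ divides $[p](t)$, then $a-b$ divides $p$.
\item If $a_1, \ldots, a_s \in \m_R$ are roots of $F \in R\powser{t}$ and $a_i - a_j$ is a non-zero-divisor for $i \neq j$, then $\prod_i (t-a_i)$ divides $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use \eqref{units} to write $[p](t) = (t -_{\G} a)(t -_{\G} b)\,g(t)$. Since $[p](a)=0$, substituting $t +_{\G} a$ for $t$ does not change the left side, so
\[
[p](t) = t \cdot (t +_{\G} a -_{\G} b) \cdot g(t +_{\G} a).
\]
The coefficient of $t$ gives $p = (a -_{\G} b)\,g(a)$.

For (2), by induction $F = g \cdot \prod_{i<s}(t-a_i)$ for some $g$. Evaluating at $a_s$ and cancelling the non-zero-divisors $a_s - a_i$ gives $g(a_s) = 0$, so $t - a_s$ divides $g$.
\end{proof}

\begin{lemma} \label{criterion}
Let $R$ be a torsion-free algebra. A homomorphism $l \colon M \to \G(R)$ is level on $V$ if and only if $l(v)$ divides $p$ for every nonzero $v \in V$.
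\end{lemma}
\begin{proof}
If $l$ is level on $V$, apply Lemma \ref{roots}(1) to $l(v)$ and $l(0)=0$. Conversely, suppose that the divisibility holds. For distinct $v,w \in V$, the difference $l(v)-l(w)$ is a unit multiple of $l(v-w)$. It therefore divides $p$, and so is a non-zero-divisor. Each $l(v)$ is a root of $[p](t)$, so Lemma \ref{roots}(2) applies.
\end{proof}

\begin{prop} \label{free}
The functor $\Level_V(M,\G)$ is corepresented by a ring $D$ that is free of finite rank, possibly zero, over $E^0$.
\end{prop}
\begin{proof}
We induct on $|M|$, starting with $D = E^0$ when $M=0$. For $M \neq 0$, choose a subgroup $M' \subset M$ of index $p$, taking it to contain $V$ if $V \neq M$. Pick $m \in M \setminus M'$ and put $V' = V \cap M'$. Restriction maps $\Level_V(M,\G)$ to $\Level_{V'}(M',\G)$, which is corepresented by a ring $D'$ that is finite free over $E^0$. If $D'=0$, take $D=0$. Otherwise let $l' \colon M' \to \G(D')$ be the universal homomorphism.

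We will find a series $g \in D'\powser{t}$, nonzero modulo $\m_{D'}$, with the following property: over any algebra $R$ over $D'$, the assignment $l \mapsto l(m)$ is a bijection from the extensions of $l'$ that are level on $V$ to the roots of $g$ in $\m_R$. Then $D = D'\powser{t}/(g)$ works, by Weierstrass preparation.

If $V \neq M$, then $V=V'$ and every extension of $l'$ is level on $V$. We may take $g(t) = [p](t) - l'(pm)$.

If $V = M$, then $V = V' \oplus \langle m \rangle$. Define $g$ by
\[
[p](t) = P(t)\,g(t), \qquad \text{where } P(t) = \prod_{w \in V'} (t - l'(w)).
\]
Modulo $\m_{D'}$, this series has order $p^n - |V'|$. If an extension $l$ is level on $V$, then $P(t)(t-l(m))$ divides $P(t)g(t)$. Cancelling $P(t)$ gives $g(l(m))=0$.

Conversely, a root $y$ of $g$ satisfies $[p](y)=0$, so there is a unique extension $l$ with $l(m)=y$. Being level on $V$ is preserved by base change, so we may check it for the universal root, over $R = D'\powser{t}/(g)$. This ring is free over $E^0$, hence torsion-free. Since $P(t)(t-y)$ divides $[p](t)$, Lemma \ref{roots}(1) and \eqref{units} show that $l(v)$ divides $p$ when $v$ is a nonzero element of $V'$ and when $v = m-w$ with $w \in V'$. Every nonzero element of $V$ is a prime-to-$p$ multiple of one of these. By \eqref{units} and Lemma \ref{criterion}, $l$ is level on $V$.
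\end{proof}

\begin{remark} \label{subgroup}
In \cite{hs}, the divisor cut out by $P(t) = \prod_{v \in V}(t-l(v))$ is required to be a subgroup scheme of $\G[p]$, rather than just a closed subscheme. This is well known to be automatic, and it can be checked as follows. We may work over the universal ring $D$, where the differences $l(v)-l(w)$ for $v \neq w$ are non-zero-divisors. By Lemma \ref{roots}(2), evaluation embeds the free $D$-module $Q = D\powser{t}/(P)$ in $\prod_V D$. Hence it embeds $Q \otimes_D Q$ in $\prod_{V \times V} D$. The element $P(t_1 +_{\G} t_2)$ has values $P(l(v+w))=0$, so it vanishes in $Q \otimes_D Q$. Thus the divisor is closed under addition. It contains $0$ and is killed by $p$, so it is a subgroup scheme.
\end{remark}

\section{Transfer ideals} \label{transfer}

We now show that the condition in Lemma \ref{criterion} also detects the vanishing of transfers. From here on $V = \ker(f^*)[p] \subseteq A^*$. The kernels of the nonzero $\chi \in V$ are the subgroups of index $p$ in $A$ that contain $\im f$. Thus $H \in \cF_f$ if and only if $H \subseteq \ker \chi$ for some nonzero $\chi \in V$.

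\begin{lemma} \label{transfers}
Let $R$ be a torsion-free algebra. A map of algebras $\phi \colon E^0(BA) \to R$ kills $I_{\cF_f}$ if and only if $\phi(e(\chi))$ divides $p$ for every nonzero $\chi \in V$.
\end{lemma}
\begin{proof}
Suppose that the divisibility holds. Given $H \in \cF_f$, choose a nonzero $\chi \in V$ that is trivial on $H$. Then $e(\chi)$ restricts to zero on $BH$, so by Frobenius reciprocity it annihilates the image of $\Tr_{H,A}$. Since $\phi(e(\chi))$ is a non-zero-divisor, $\phi$ kills this image.

Conversely, suppose that $\phi$ kills $I_{\cF_f}$, and view a nonzero $\chi \in V$ as a surjection $A \to C_p$. The transfer of $1$ along $EC_p \to BC_p$ restricts to $p$ at the base point, so it is congruent to $p$ modulo $t$ in $E^0\powser{t}/([p](t))$. The pullback of this cover along $B\chi$ is $B(\ker\chi) \to BA$. Therefore
\[
\Tr_{\ker\chi,A}(1) \equiv p \pmod{e(\chi)}.
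\]
The left side lies in $I_{\cF_f}$, so $\phi(e(\chi))$ divides $p$.
\end{proof}

\section{The isomorphism} \label{iso}

It remains to compare two universal properties.

\begin{proof}[Proof of Theorem \ref{main}]
Let $T = (E^0(BA)/I_{\cF_f})^{\free}$, and let $D$ be the ring corepresenting the functor \eqref{identify}. Each is either zero or a torsion-free algebra: $T$ by definition and $D$ by Proposition \ref{free}.

Let $R$ be a torsion-free algebra. By Proposition \ref{hkrprop} and Lemma \ref{transfers}, maps $T \to R$ correspond naturally to homomorphisms $l \colon A^* \to \G(R)$ such that $l(\chi)$ divides $p$ for every nonzero $\chi \in V$. By Lemma \ref{criterion}, so do maps $D \to R$. Thus $T$ and $D$ corepresent the same functor on torsion-free algebras. If this functor is empty, then both rings are zero. Otherwise the Yoneda lemma gives an isomorphism $T \cong D$. It carries $e$ to the universal homomorphism $A^* \to \G(D)$, so it is induced by the isomorphism $E^0(BA) \cong \Sect_{\Hom(A^*,\G)}$ of Proposition \ref{hkrprop}.
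\end{proof}

Taking the product over all $f$ recovers the global form of the theorem. Let $I_A \subseteq E^0(\Loops^h BA)$ be the ideal generated by transfers along $\Loops^h BH \to \Loops^h BA$ for proper subgroups $H \subset A$. The scheme of all level structures is
\[
\Level(A^*, \G \oplus \qz') = \coprod_{f \in \Hom(\lat',A)} \Level_{f^*}(A^*, \G \oplus \qz').
\]

\begin{cor}[{\cite[Theorem 5.2]{hs}}]
There is a canonical isomorphism of formal schemes over $\Spf(E^0)$
\[
\Spf\big((E^0(\Loops^h BA)/I_A)^{\free}\big) \cong \Level(A^*, \G \oplus \qz')
\]
that commutes with the projections to $\Hom(A^*,\qz') \cong \Hom(\lat',A)$.
\end{cor}
\begin{proof}
There is an equivalence $\Loops^h BA \simeq \Hom(\lat',A) \times BA$, natural in the finite abelian $p$-group $A$. Over the component indexed by $f$, the cover $\Loops^h BH \to \Loops^h BA$ is $BH \to BA$ if $\im f \subseteq H$, and is empty otherwise. By transitivity of transfers, the component of $I_A$ at $f$ is $I_{\cF_f}$. Hence
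\[
E^0(\Loops^h BA)/I_A \cong \prod_{f \in \Hom(\lat',A)} E^0(BA)/I_{\cF_f},
\]
and Theorem \ref{main} applies to each factor.
\end{proof}

\begin{remark}
Suppose that $|A| = p^k$ and $|V| = p^r$. Multiplying the orders of the series $g$ in the proof of Proposition \ref{free} shows that $(E^0(BA)/I_{\cF_f})^{\free}$ is free over $E^0$ of rank
\[
p^{n(k-r)} \prod_{i=0}^{r-1} (p^n - p^i).
\]
In particular, it vanishes exactly when $r > n$.
\end{remark}

\end{document}
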